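\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\ord}{ord}

\title[Waiting times in the Ehrenfeucht--Mycielski sequence]
{Isoperimetry of stationary sets and the waiting time for words in the
Ehrenfeucht--Mycielski sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential order of the time at which a typical word first
appears in the Ehrenfeucht--Mycielski sequence. The proportion of the words of
length $k$ found among the first $2^{ak}$ digits tends to $0$ if $a<1$ and to
$1$ if $a>1$. More precisely, at most $2^{kH(a/2)+o(k)}$ words are missing when
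$1<a\le2$, where $H$ is the binary entropy, and none is missing when $a>2$ and
$k$ is large. The proof rests on an asymptotically sharp analogue of Harper's
isoperimetric inequality for Eulerian subgraphs of de Bruijn graphs.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

One way to compare a deterministic sequence with coin tossing is to ask how
long one must wait to see a given word. Let $x=x_1x_2\dots$ be a binary
sequence. A word $w$ of length $|w|=k$ \emph{occurs at time} $n\ge k$ if
$w=x_{n-k+1}\dots x_n$. We write $t_1(w)$ and $t_2(w)$ for the first two such
times, with the value $\infty$ when there is no such time. The number $t_1(w)$
is the \emph{waiting time} of $w$, and
\[
C_k=\max\{t_1(w):|w|=k\}
\]
is the \emph{cover time}. Each new digit brings at most one new word of length
$k$, so in any sequence most words wait at least $2^{k-o(k)}$. For fair coin
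tossing this is almost surely the right order.

We show that it is also the right order for the pseudorandom sequence of
Ehrenfeucht and Mycielski, and we bound the number of words that wait longer.
Throughout, $\log$ is taken in base $2$ and $H(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{The Ehrenfeucht--Mycielski sequence}

This sequence was introduced in \cite{EM}. It starts with $010$. Given
$x_1\dots x_n$, one finds the longest suffix which also occurs before time
$n$, and takes for $x_{n+1}$ the opposite of the digit that followed the latest
of those earlier occurrences. The result is
\[
010011010111000100001111\dots
\]
The length $L(n)$ of that suffix is the \emph{match length}. The same rule may
be started from any finite \emph{seed} in place of $010$, see \cite{Mc13}.

We use one well-known consequence of the rule. Call a binary sequence
\emph{contrary} if there is $k_0\ge1$ such that
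\begin{equation}\label{eq:contrary}
x_{t_1(w)+1}\ne x_{t_2(w)+1}\qquad\text{whenever $|w|\ge k_0$ and
$t_2(w)<\infty$.}
\end{equation}
The Ehrenfeucht--Mycielski sequence is contrary for every seed. Indeed, let $w$
be at least as long as the seed and let $n=t_2(w)$. The suffix used at time $n$
ends with $w$, so its only earlier occurrence is at time $t_1(w)$.

\subsection{Earlier bounds}

Every word occurs in the sequence \cite{EM}. Herman and Soltys \cite{HS}
bounded $C_k$ in terms of the Ackermann function, and pointed out that
experiments suggest far smaller values. The best bound that we have found in
the literature is a tower of exponentials, due to McConnell.

\begin{theorem}[Section 3 in \cite{Mc13}]
For every seed there is a constant $A$ such that $C_k\le f(k)$, where $f(1)=A$
and $f(k+1)=2^{f(k)+A}$.
\end{theorem}

The match length was studied by McConnell \cite{Mc00}, Sutner \cite{Su}, and
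Kieffer and Szpankowski \cite{KS}, mainly with a view to the frequency of the
digits. It is known that no word of length $k$ is repeated before a time of
order $2^{k/2}$, see \cite{KS}. This exhibits about $2^{k/2}$ of the $2^k$
words, and says nothing about the waiting time of a typical one.

\subsection{The number of missing words}

Let $M_k(n)$ be the number of words $w$ of length $k$ with $t_1(w)>n$. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $x$ be a contrary sequence, for instance the Ehrenfeucht--Mycielski
sequence with any seed.
\begin{enumerate}
\item If $1<a\le2$, then $M_k(2^{ak})\le2^{kH(a/2)+o(k)}$ as $k\to\infty$.
\item If $a>2$, then $M_k(2^{ak})=0$ for all large $k$.
\end{enumerate}
\end{theorem}

\subsubsection{Typical words}

Since $H(a/2)<1$ for $1<a\le2$, \emph{almost all words appear as early as
counting allows}, at the level of exponents. They then recur at the expected
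exponential rate.

\begin{theorem}\label{thm:typical}
Let $x$ be contrary and $0<\ep<1$. There is $c>0$ with the following
properties.
\begin{enumerate}
\item For large $k$, all but a proportion $2^{-ck}$ of the words $w$ of length
$k$ satisfy
\[
2^{(1-\ep)k}\le t_1(w)\le2^{(1+\ep)k}.
\]
\item For large $n$ and $1\le k\le(1-\ep)\log n$, all but a proportion $n^{-c}$
of the words of length $k$ occur in $x_1\dots x_n$ at least $n^{1-\ep}2^{-k}$
and at most $n^{1+\ep}2^{-k}$ times.
\end{enumerate}
\end{theorem}

\subsubsection{The last word}

The other end of the range in Theorem~\ref{thm:main} gives
\[
2^k\le C_k\le4^{k+o(k)}.
\]
We do not determine the exponential order of $C_k$. Experiments point to the
base $2$, and Remark~\ref{rem:sharp} explains why our method stops at $4$.

\medskip

The proof has two parts. We first show that by time $2^K+K$ at least
$2^{K-o(K)}$ words of some length $K-o(K)$ have been repeated. These may still
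form a vanishing proportion of all words of that length. The passage to almost
all words of slightly smaller length is an isoperimetric statement, which does
not refer to the sequence. Section~\ref{sec:iso} states the isoperimetric
results and Section~\ref{sec:isoproof} proves them. Section~\ref{sec:contrary}
analyses contrary sequences and derives Theorems~\ref{thm:main}
and~\ref{thm:typical}.

\section{Isoperimetric inequalities for stationary sets}
\label{sec:iso}

A real function $f$ on $\{0,1\}^j$ is \emph{stationary} if
\[
f(u0)+f(u1)=f(0u)+f(1u)\qquad\text{for all }u\in\{0,1\}^{j-1}.
\]
The common value, as a function of $u$, is again stationary. By induction, for
any word $u$ with $|u|\le j$, the sum of $f$ over the words that contain $u$ at
a prescribed position does not depend on that position. We denote this sum by
$f[u]$.

A set of words of length $j$ is \emph{stationary} if its indicator function is.
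If each word is viewed as an edge from its prefix to its suffix of length
$j-1$, this says that the set is an edge-disjoint union of directed cycles in
the de Bruijn graph. Complements of stationary sets are stationary.

We call $(U,U')$ a \emph{nested pair of order $j$} if $U\subset\{0,1\}^j$ and
$U'\subset\{0,1\}^{j+1}$ are stationary, and $w0,w1\in U'$ for every $w\in U$.
The next two results play for nested pairs the role that the inequalities of
Harper \cite{Ha} and Talagrand \cite{Ta} play in the Hamming cube.

\begin{theorem}[Growth of small sets]\label{thm:small}
For every $0<\gamma<1/2$ there is $j_0$ with the following property. If
$(U,U')$ is a nested pair of order $j\ge j_0$, and $1\le|U|\le2^{jH(p)}$ with
$0\le p\le1/2-\gamma$, then
\[
|U'|\ge\frac{|U|}{p+\gamma}.
\]
\end{theorem}

\begin{theorem}[Growth of density]\label{thm:density}
Let $(U,U')$ be a nested pair of order $n-1\ge2$, with densities
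$f=2^{-(n-1)}|U|$ and $f'=2^{-n}|U'|$. Assume $0<f'<1$, and put
$s=\min\{f',1-f'\}$ and $\Delta=\ln(1/s)$. Then
\[
\frac{f'-f}{s}\ge\frac{\Delta}{4\sqrt{n(\Delta+4\ln n)}}.
\]
\end{theorem}

Iterating the two inequalities gives the statement that we shall apply.

\begin{theorem}[Chains of stationary sets]\label{thm:chain}
Let $a>1$. Suppose that for each large $k$ we are given an integer $J=ak+o(k)$
and sets $F_j\subset\{0,1\}^j$, $k\le j\le J$, which may depend on $k$. Assume
that every $(F_j,F_{j+1})$ is a nested pair and that
\[
\log\big|\{0,1\}^J\setminus F_J\big|=J-o(k).
\]
If $a\le2$, then $|F_k|\le2^{kH(a/2)+o(k)}$. If $a>2$, then $F_k=\emptyset$ for
large $k$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:chain} is sharp for each $1<a\le2$. Let $F_j$ consist of the
words of length $j$ with at least $ak/2$ zeros, and let $J=\lfloor ak\rfloor$.
These sets are invariant under cyclic rotation, hence stationary. The density
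of $F_J$ tends to $1/2$, and $|F_k|=2^{kH(a/2)+o(k)}$. For $a=2$ we have
$F_k=\{0^k\}$.
\end{remark}

\section{Proof of the isoperimetric inequalities}
\label{sec:isoproof}

Nesting gives information only about the last letter of a word. In both
inequalities, stationarity carries this information to every position.

\subsection{Small sets}

We begin with Theorem~\ref{thm:small}. Put $\lambda=p+\gamma\in[\gamma,1/2]$
and suppose that $|U|>\lambda|U'|$. Let $\mu$ and $\nu$ be the uniform
probabilities on $U$ and $U'$. Placing $ub$ at the last position, we find
\begin{equation}\label{eq:last}
\nu[ub]\ge\lambda\,\mu[u]\qquad\text{for $|u|\le j$ and $b\in\{0,1\}$.}
\end{equation}

Fix $0<\theta<1$ and $s>0$. Call $u$ \emph{bad} if $\mu[u]<\theta\nu[u]$, and
let $G$ be the set of words in $U$ having no bad prefix. The bad words without
a bad proper prefix form a prefix-free set. The sum of $\nu[u]$ over this set
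is at most $1$, so the sum of $\mu[u]$ is at most $\theta$. Hence
$|G|\ge(1-\theta)|U|$.

If $u$ is not bad, then \eqref{eq:last} gives $\nu[ub]\ge\theta\lambda\,\nu[u]$
for both letters $b$. By convexity,
\[
\nu[u0]^{1+s}+\nu[u1]^{1+s}\le\chi\,\nu[u]^{1+s},\qquad
\chi=(\theta\lambda)^{1+s}+(1-\theta\lambda)^{1+s}.
\]
We apply this to the prefixes of the words of $G$, one length at a time. Since
$\nu[w]\ge2\lambda/|U|$ for $w\in U$, we get
\[
(1-\theta)|U|\Big(\frac{2\lambda}{|U|}\Big)^{1+s}
\le\sum_{w\in G}\nu[w]^{1+s}\le\chi^j .
\]
Thus $\log|U|\ge-js^{-1}\log\chi-A$, where $A$ depends only on
$\gamma,\theta,s$.

As $s\to0$ and $\theta\to1$, the quantity $-s^{-1}\log\chi$ tends to
$H(\lambda)$, uniformly for $\lambda\in[\gamma,1/2]$. By concavity,
$H(\lambda)-H(p)\ge1-H(1/2-\gamma)>0$. So we may choose $s$, $\theta$ and then
$j_0$, in terms of $\gamma$ alone, to obtain $\log|U|>jH(p)$. This
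contradiction proves Theorem~\ref{thm:small}.

\subsection{Sets of intermediate density}

We turn to Theorem~\ref{thm:density}. Let $S$ be whichever of $U'$ and its
complement has density $s$, and let $\nu$ be the uniform probability on $S$.
The function
\[
\rho(w)=\frac{\one_{U'}(w0)+\one_{U'}(w1)-2\cdot\one_U(w)}{|S|},
\qquad w\in\{0,1\}^{n-1},
\]
is non-negative and stationary, with total mass $\alpha=(f'-f)/s$. If exactly
one of $w0,w1$ lies in $U'$, then $w\notin U$. Hence
$|\nu(w0)-\nu(w1)|\le\rho(w)$ for all $w$.

For $|u|<n$ put $\beta(u)=|\nu[u0]-\nu[u1]|/\nu[u]$, with $\beta(u)=0$ when
$\nu[u]=0$. Summing the last inequality over the words $w$ that end with $u$
gives
\begin{equation}\label{eq:bias}
\nu[u]\,\beta(u)\le\rho[u].
\end{equation}
The number $\Delta$ is the relative entropy of $\nu$ with respect to the
uniform probability on $\{0,1\}^n$. The relative entropy of
$(\frac{1+\beta}2,\frac{1-\beta}2)$ with respect to $(\frac12,\frac12)$ is at
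most $\beta^2$. So the chain rule yields
\begin{equation}\label{eq:chainrule}
\Delta\le\sum_{|u|<n}\nu[u]\,\beta(u)^2 .
\end{equation}

For $|v|\le n$, let $Q(v)$ be the sum of $\beta(u)^2$ over the prefixes $u$ of
$v$ with $|u|<n$, including $v$ itself if $|v|<n$. We claim that
\begin{equation}\label{eq:expmoment}
\sum_{v\in S}\nu(v)\,e^{Q(v)/8}\le e^{\Delta/2}.
\end{equation}
To see this, let $q_b=\nu[ub]/\nu[u]$ and note that
\[
(\sqrt{q_0}+\sqrt{q_1})^2=1+\sqrt{1-\beta(u)^2}\le2e^{-\beta(u)^2/4}.
\]
Generate a word letter by letter, following $u$ by $b$ with probability
$\sqrt{q_b}/(\sqrt{q_0}+\sqrt{q_1})$. Each $v\in S$ is produced with
probability at least
\[
\sqrt{\nu(v)}\,2^{-n/2}e^{Q(v)/8}=\nu(v)\,e^{-\Delta/2}e^{Q(v)/8}.
\]
Summing over $v$ proves \eqref{eq:expmoment}.

Put $D=4\Delta+16\ln n$ and split the sum in \eqref{eq:chainrule} according to
the size of $Q(u)$. By \eqref{eq:expmoment}, the terms with $Q(u)>D$ contribute
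at most
\[
n\,\nu\{v:Q(v)>D\}\le ne^{\Delta/2-D/8}=1/n\le\Delta/2 .
\]
For the other terms we use \eqref{eq:bias}, now computing $\rho[u]$ with $u$ at
the first position. By the Cauchy--Schwarz inequality they contribute at most
\[
\sum_w\rho(w)\sum_{\substack{u\text{ prefix of }w\\Q(u)\le D}}\beta(u)
\le\alpha\sqrt{nD}.
\]
Therefore $\Delta/2\le\alpha\sqrt{nD}$, which is Theorem~\ref{thm:density}.

\subsection{Chains}

We deduce Theorem~\ref{thm:chain} in two steps. Let $f_j=2^{-j}|F_j|$, which is
non-decreasing in $j$.

\begin{lemma}\label{lem:window}
For every $\ep>0$ there is $\delta>0$ such that, for large $k$, we have
$f_j\le2^{-\delta k}$ whenever $k\le j\le J-\ep k$.
\end{lemma}

\begin{proof}
Put $y_j=\ln(f_j/(1-f_j))\in[-\infty,\infty]$. Suppose that $y_{j+1}$ is finite
and apply Theorem~\ref{thm:density} to $(F_j,F_{j+1})$. With
$\alpha=(f_{j+1}-f_j)/s$ we have $y_{j+1}-y_j\ge\ln(1+\alpha)$, for either
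value of $s$. Moreover $(1+|y_{j+1}|)/2\le\Delta\le j+1$. Hence
\[
y_{j+1}-y_j\ge c\,\frac{1+|y_{j+1}|}{\sqrt{k(|y_{j+1}|+\ln k)}},
\]
where $c>0$ depends only on $a$.

It follows that $O(\sqrt k\,\ln^{3/2}k)$ indices satisfy $|y_j|\le\ln k$. For
$Y\ge\ln k$, at most $O(\sqrt{kY})$ indices satisfy $Y\le|y_j|\le2Y$. Summing
over dyadic values of $Y$, at most $O(\sqrt\delta\,k)+o(k)$ indices satisfy
$|y_j|\le\delta k$. Choose $\delta$ so that this is less than $\ep k$ for large
$k$. By hypothesis $y_J\le\delta k$ for large $k$. As $y_j$ is non-decreasing,
we conclude that $y_j<-\delta k$ for $j\le J-\ep k$.
\end{proof}

Now let $1/2<\kappa\le1$ with $2\kappa<a$. We claim that
\begin{equation}\label{eq:claim}
|F_k|<2^{kH(\kappa)}\qquad\text{for large }k.
\end{equation}
The theorem follows on letting $\kappa\uparrow a/2$ if $a\le2$, and on taking
$\kappa=1$ if $a>2$.

For $1\le t\le2\kappa$ put $p(t)=1-\kappa/t$ and $g(t)=tH(p(t))$. Then
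\[
g(1)=H(\kappa),\qquad g(2\kappa)=2\kappa,\qquad g'(t)=-\log p(t).
\]
Let $\delta$ be given by Lemma~\ref{lem:window} for $\ep=(a-2\kappa)/2$. Fix
$0<\gamma<\kappa-1/2$ and let $j=\lfloor\kappa k/(1/2+\gamma)\rfloor$. For
large $k$ we have $k\le j\le J-\ep k$ and $p(j/k)\le1/2-\gamma$.

Suppose that \eqref{eq:claim} fails for some large $k$. Then there is a largest
$j'\in[k,j]$ with $\log|F_{j'}|\ge kg(j'/k)$. For $j'<i<j$,
Theorem~\ref{thm:small} applies to $(F_i,F_{i+1})$ with $p=p(i/k)$. Since
$|F_i|$ and $p$ are increasing,
\begin{align*}
\log|F_j|&\ge kg(j'/k)-\sum_{j'<i<j}\log\big(p(i/k)+\gamma\big)\\
&\ge kg(j/k)-k\int_1^{2\kappa}\log\Big(1+\frac\gamma{p(t)}\Big)\,dt
-\log\frac1\gamma .
\end{align*}
As $\gamma\to0$ the integral tends to $0$ and $\kappa/(1/2+\gamma)$ tends to
$2\kappa$. So for small $\gamma$ and large $k$ we get $\log|F_j|>j-\delta k$,
against Lemma~\ref{lem:window}. This proves \eqref{eq:claim} and
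Theorem~\ref{thm:chain}.

\section{Repeated words in contrary sequences}
\label{sec:contrary}

In this section $x$ is contrary and $k_0$ is as in \eqref{eq:contrary}. Write
$\sigma_i(n)=x_{n-i+1}\dots x_n$. For $n\ge1$, let $L(n)$ be the largest
$i\ge0$ such that $\sigma_i(n)$ also occurs before time $n$. Clearly $L(1)=0$
and $L(n+1)\le L(n)+1$. Also, $n=t_1(\sigma_i(n))$ if and only if $L(n)<i$.

Let $k_0\le i\le n$. By \eqref{eq:contrary}, the word $\sigma_i(n)x_{n+1}$ is
new at time $n+1$ exactly when $n$ is the first or the second occurrence of
$\sigma_i(n)$. Therefore
\begin{equation}\label{eq:second}
\begin{split}
n=t_2(\sigma_i(n))&\iff L(n+1)\le i\le L(n),\\
n>t_2(\sigma_i(n))&\iff L(n+1)>i .
\end{split}
\end{equation}

Fix a large integer $K$, and let $T+1$ be the first time at which $L$ takes the
value $K$. By the pigeonhole principle $T+1\le2^K+K$. Put
\[
R_i(n)=\{w\in\{0,1\}^i:t_2(w)\le n\},\qquad R_i=R_i(T).
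\]
Every factor of a word in $\bigcup_iR_i$ lies in $\bigcup_iR_i$. We shall apply
Theorem~\ref{thm:chain} to the complements of the sets $R_i$, using the
following fact.

\begin{proposition}\label{prop:large}
The set $R_i$ is stationary for $k_0<i<K$. Moreover, given $0<\eta<1$, for all
large $K$ there is $j$ with $(1-\eta)K\le j<K$ and $|R_j|>2^{(1-\eta)j}$.
\end{proposition}

\subsection{Excursions of the match length}

Let $i\ge k_0$. An \emph{$i$-excursion} is a maximal interval of integers
$(a,b]\subset(i,\infty)$ on which $L\le i$. The times belonging to
$i$-excursions are exactly the first occurrences of words of length $i+1$. The
first excursion has $a=i$. Any other has $L(a)>i$, and then
$a=t_2(\sigma_i(a))$ by \eqref{eq:second}. Excursions, and their description as
closed walks in de Bruijn graphs, go back to \cite{Mc00,Su}. We prove what we
need.

\begin{lemma}\label{lem:closed}
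Every $i$-excursion $(a,b]$ satisfies $\sigma_i(a)=\sigma_i(b)$. If $i>k_0$ and
$L(n+1)>i$, then $R_i(n)$ is stationary.
\end{lemma}

\begin{proof}
Let $W_{i+1}(n)$ be the set of words of length $i+1$ that have occurred by time
$n$. Viewed as a set of edges, $W_{i+1}(b)$ is the disjoint union of the walk
$\sigma_i(a),\dots,\sigma_i(b)$ and the walks of the earlier excursions. By
induction the earlier walks are closed. Since $L(b+1)>i$, both edges leaving
$\sigma_i(b)$ lie in $W_{i+1}(b)$, by \eqref{eq:second} and
\eqref{eq:contrary}. If the last walk were not closed, this vertex would have
three incoming edges, which is impossible.

Now let $i>k_0$ and $L(n+1)>i$. No $i$-excursion and no $(i-1)$-excursion
contains $n+1$, so $W_{i+1}(n)$ and $W_i(n)$ are stationary. The time $n$ is
neither the first nor the second occurrence of a word of length $i$. Hence
\eqref{eq:contrary} gives
\[
\one_{W_{i+1}(n)}(w0)+\one_{W_{i+1}(n)}(w1)
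=\one_{W_i(n)}(w)+\one_{R_i(n)}(w).
\]
Thus $\one_{R_i(n)}$ is a difference of stationary functions.
\end{proof}

Taking $n=T$ proves the first assertion of Proposition~\ref{prop:large}. For
$k_0<i<K$, let $c_i$ be the number of $i$-excursions that end by time $T$.

\begin{lemma}\label{lem:few}
For every integer $q\ge1$ we have $c_i\le|R_i|/q+2^{q+1}$. Moreover
$|R_{K-1}|>(K-2)/2$ if $K\ge2k_0+2$.
\end{lemma}

\begin{proof}
Let $b_1<b_2<\dots$ be the right ends of these excursions. The sets $R_i(b_l)$
are stationary by Lemma~\ref{lem:closed}. The first contains $\sigma_i(b_1)$,
and each later excursion $(a,b_l]$ adds the word $\sigma_i(a)$. So $R_i$
contains $c_i$ disjoint non-empty stationary sets, and hence $c_i$
edge-disjoint directed cycles. The edges of a cycle of length $l$ are the
factors of length $i$ of a sequence of period $l$. Thus there are fewer than
$2^{q+1}$ cycles of length at most $q$, and the first bound follows.

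The first $(K-1)$-excursion ends at $T$. So $x_1\dots x_{K-1}=\sigma_{K-1}(T)$,
and this word lies in $R_{K-1}$ by \eqref{eq:second}. It belongs to a cycle of
some length $l\le|R_{K-1}|$, and so has period $l$. Suppose $2l\le K-2$. The
prefix $w$ of $x$ of length $K-2-l\ge\max\{l,k_0\}$ then has $t_2(w)\le K-2$.
By periodicity its first two occurrences are followed by the same letter,
against \eqref{eq:contrary}.
\end{proof}

Fix an integer $m\ge1$. For $i<K$, call $w\in R_i$ \emph{regular} if it is not
a prefix of $x$ and
\[
L(n)=i\qquad\text{whenever }|n-t_2(w)|\le m+1 .
\]
The first two occurrences of a regular word are preceded by different letters.

Let $k_0+m+2\le i<K$ and let $w\in R_i$ be neither regular nor a prefix of $x$.
By \eqref{eq:second} and $L(T+1)=K$, there is a step $n\to n+1$ inside the
above window, with $n\le T$, at which $L$ crosses $i+\frac12$ or $i-\frac12$.
There are at most $2(c_i+c_{i-1})$ such steps. Consequently
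\begin{equation}\label{eq:irregular}
\#\{w\in R_i:w\text{ is not regular}\}\le1+(4m+4)(c_i+c_{i-1}).
\end{equation}

\subsection{Polynomial coordinates}
\label{sec:coordinates}

Let $k_0+2m+2\le j<K$ and $\ell=j-m$. Call $z\in R_\ell$ a \emph{regular core}
if every word of $R_\ell\cup\dots\cup R_j$ that contains $z$ is regular. Fix a
regular core $z$. We sort some of its occurrences into the sets
\[
Y_{-1}=\{t_1(z)\},\qquad
Y_e=\{t_2(w):w\in R_{\ell+e}\text{ ends with }z\}\quad(0\le e\le m).
\]
If $n\in Y_e$ with $e\ge0$, then $L=\ell+e$ on $[n-m-1,n+m+1]$. In particular
these sets are disjoint, and $n+m+1\le T$.

For $n\in Y_e$ and $0\le b\le e$, the word $\sigma_{\ell+e}(n+b)$ contains the
occurrence of $z$ at time $n$. By \eqref{eq:second}, its second occurrence is
at time $n+b$. Hence
\[
P_b(n)=t_1\big(\sigma_{\ell+e}(n+b)\big)-b
\]
is an occurrence of $z$ earlier than $n$.

\begin{lemma}\label{lem:parents}
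Let $n\in Y_e$ with $e\ge0$.
\begin{enumerate}
\item If $0\le b\le e$, then $P_b(n)\in Y_{e'}$ for some $e'<e$.
\item If $0\le b<e$, then $\{P_b(n),P_{b+1}(n)\}=\{n',P_b(n')\}$ for some
$n'\in Y_{e-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p=P_b(n)$ and assume $p\ne t_1(z)$. Then $L(p)\ge\ell$ and
$L(p+b)<\ell+e$. We first find $s$ and $i$ such that
\begin{equation}\label{eq:find}
0\le s\le b,\qquad\ell+s\le i<\ell+e,\qquad p+s=t_2(\sigma_i(p+s)).
\end{equation}
If $L(p+b)<\ell+b$, take the largest $s<b$ with $L(p+s)\ge\ell+s$, and put
$i=\ell+s$. Then \eqref{eq:find} follows from \eqref{eq:second}.

Otherwise take $s=b$ and $i=L(p+b)$. We must rule out $L(p+b+1)>i$. In that
case $p+b$ would be the right end of an $i$-excursion $(a,p+b]$, and the word
$\sigma_i(p+b)\in R_i$ would equal $\sigma_i(a)$ by Lemma~\ref{lem:closed}.
This word would be a prefix of $x$, or would have its second occurrence at a
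time $a$ with $L(a)>i$. It would not be regular, although it contains $z$. So
\eqref{eq:find} holds in this case too.

The word $\sigma_i(p+s)$ lies in $R_i$ and contains $z$, so it is regular.
Hence $L(p)=L(p+1)=i$, and $p\in Y_{i-\ell}$ by \eqref{eq:second}.

(2) Write $\sigma_{\ell+e+1}(n+b+1)=cud$, where $c$ and $d$ are letters. Then
\[
P_b(n)=t_1(cu)-b,\qquad P_{b+1}(n)=t_1(ud)-1-b .
\]
The word $u$ lies in $R_{\ell+e-1}$ and contains $z$, so it is regular. Its
first two occurrences are preceded by different letters and followed by
different letters. Hence $t_1(cu)$ and $t_1(ud)-1$ both belong to
$\{t_1(u),t_2(u)\}$. They are distinct, since otherwise $cud$ would occur
before time $n+b+1$, whereas $L(n+b+1)=\ell+e$. Finally, $n'=t_2(u)-b$ lies in
$Y_{e-1}$ by the regularity of $u$, and $P_b(n')=t_1(u)-b$.
\end{proof}

Item (2) is an instance of Pascal's rule modulo $2$. The same structure
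underlies the binary low-discrepancy sequences built from Pascal's triangle,
see \cite{Fa}. Put $\tau=1+X\in\bF_2[X]$, and let $\ord f$ be the largest
exponent of a power of $\tau$ dividing $f$, with $\ord0=\infty$.

\begin{lemma}\label{lem:phi}
There is a map $\varphi:Y_{-1}\cup\dots\cup Y_m\to\bF_2[X]$, vanishing on
$Y_{-1}$, such that for $n\in Y_e$ and $0\le b\le e$,
\[
\varphi(P_b(n))=\varphi(n)+X^b\tau^{m-e}\qquad\text{and}\qquad
\ord\varphi(n)=m-e .
\]
\end{lemma}

\begin{proof}
We define $\varphi$ by induction on $e$. Let $n\in Y_e$. By
Lemma~\ref{lem:parents}, the values $\varphi(P_b(n))$ are already defined, and
for $b<e$,
\[
\varphi(P_b(n))+\varphi(P_{b+1}(n))=X^b\tau^{m-e+1}
=X^b\tau^{m-e}+X^{b+1}\tau^{m-e}.
\]
So $\varphi(P_b(n))+X^b\tau^{m-e}$ does not depend on $b$, and we take it as
$\varphi(n)$. Its order is $m-e$, because $\ord\varphi(P_0(n))>m-e$.
\end{proof}

Next we show that a few such steps already produce almost $2^m$ different
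polynomials. The device of letting each summand control several coefficients
resembles Kirichenko's construction of short polynomial normal forms for
Boolean functions \cite{Ki}.

\begin{lemma}\label{lem:sums}
For every integer $C\ge2$ there is $r\ge1$ with the following property. Put
$m=Cr$. There is a set $B$ of at least $2^{m-r}$ sequences
$(b_0,\dots,b_{r-1})$ of even integers, with $0\le b_s<m-s$, such that for each
$\omega\in\{0,1\}^r$ the map
\[
(b_s)\mapsto\sum_{s=0}^{r-1}X^{b_s+\omega_s}\tau^s
\]
is injective on $B$.
\end{lemma}

\begin{proof}
Choose $h$ with $(1-1/C)^h\le1/(2C)$, and let $r=6C\cdot2^h$. Give each integer
$s\in[0,r-2^{h+1}]$ a colour $c(s)\in\{0,\dots,C-1\}$. Say that $(s,i)$, with
$1\le i\le h$, \emph{covers} the pair $(c(s),s+2^i)$.

If the colours are independent and uniform, each pair $(c,q)$ with
$2^h\le q\le r-2^{h+1}$ is covered with probability $1-(1-1/C)^h$. So some
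colouring covers at least $Cr(1-\frac1{2C})^2\ge m-r$ pairs. Fix this
colouring. For each covered pair select one $(s,i)$ that covers it, and let $I$
be the set of selected elements.

For $y\in\{0,1\}^I$ put
\[
b_s=c(s)\,r+\sum_{i:\,(s,i)\in I}2^iy_{s,i}
\]
if $s$ is coloured, and $b_s=0$ otherwise. Let $B$ be the set of these
$2^{|I|}$ sequences. For coloured $s$, all monomials of
$X^{b_s+\omega_s}\tau^s$ have degrees in $[c(s)r,c(s)r+r)$. In particular
$b_s<m-s$, and summands of different colours have no monomial in common.

Let $y\ne y'$, and choose a colour $c$ such that $b_s\ne b_s'$ for some $s$ of
colour $c$. For each such $s$, let $i(s)$ be the least $i$ with
$y_{s,i}\ne y'_{s,i}$. Then $b_s-b_s'$ is an odd multiple of $2^{i(s)}$, so
\[
\ord\big(X^{b_s+\omega_s}\tau^s+X^{b'_s+\omega_s}\tau^s\big)=s+2^{i(s)} .
\]
These orders are distinct, because different elements of $I$ cover different
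pairs. Hence the summands of colour $c$ have different totals for $y$ and $y'$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $r$ and $m=Cr$ be as in Lemma~\ref{lem:sums}. If a regular core $z$ is a
suffix of a word of $R_j$, then it is a suffix of at least $2^{m-2r}$ words of
$R_{j-r}$.
\end{lemma}

\begin{proof}
Fix $n_0\in Y_m$ and let $(b_s)\in B$. Suppose that $n_s\in Y_{m-s}$ has been
defined, with $s<r$. We have $\ord\varphi(n_s)=s$ and
\[
X^b\tau^s\equiv\tau^s+b\,\tau^{s+1}\pmod{\tau^{s+2}}.
\]
So $\varphi(n_s)+X^{b_s+\omega_s}\tau^s$ has order exactly $s+1$ for one value
of $\omega_s\in\{0,1\}$. Put $n_{s+1}=P_{b_s+\omega_s}(n_s)$. It lies in
$Y_{m-s-1}$ by Lemmas~\ref{lem:parents} and~\ref{lem:phi}. After $r$ steps we
reach $n_r\in Y_{m-r}$, with
\[
\varphi(n_r)=\varphi(n_0)+\sum_{s<r}X^{b_s+\omega_s}\tau^s .
\]
At least $2^{-r}|B|$ elements of $B$ lead to the same vector $\omega$. By
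Lemma~\ref{lem:sums} they give different points $n_r$. Thus
$|Y_{m-r}|\ge2^{m-2r}$.
\end{proof}

\subsection{Growth of the sets of repeated words}

As long as $R_j$ is exponentially sparse, its size grows at an arbitrarily
large exponential rate when $j$ decreases.

\begin{lemma}\label{lem:growth}
Given $0<\eta<1$ and $M\ge1$, there are $m$ and $N$, independent of $K$, with
the following property. If $j<K$ and $N\le|R_j|\le2^{(1-\eta)j}$, then
\[
|R_{j-t}|\ge2^{Mt}|R_j|\qquad\text{for some }1\le t\le m+1 .
\]
\end{lemma}

\begin{proof}
Take an integer $C\ge(M+3)/\eta$, and let $r$ and $m=Cr$ be as in
Lemma~\ref{lem:sums}. If $N$ is large, then $j\ge k_0+2m+2$. Suppose that the
conclusion fails.

Let $Z$ be the set of suffixes of length $j-m$ of the words of $R_j$. The
uniform probability on $R_j$ is stationary. So the entropy $h_i$ of its
marginal on $i$ consecutive letters is concave in $i$, with $h_0=0$ and
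$h_j=\log|R_j|$. Therefore
\begin{equation}\label{eq:cores}
\log|Z|\ge h_{j-m}\ge\Big(1-\frac mj\Big)\log|R_j|
\ge\log|R_j|-(1-\eta)m .
\end{equation}

By assumption $|R_i|\le2^{M(m+1)}|R_j|$ for $j-m-1\le i\le j$. A word of length
at most $j$ has at most $m+1$ factors of length $j-m$. By \eqref{eq:irregular}
and Lemma~\ref{lem:few}, the number of elements of $Z$ that are not regular
cores is then at most
\[
A\big(|R_j|/q+2^q\big)
\]
for every $q\ge1$, where $A$ depends only on $m$ and $M$. Choose $q$, and then
$N$, so large that this is at most $2^{-m-1}|R_j|$. By \eqref{eq:cores}, at
least half of the elements of $Z$ are regular cores. Lemma~\ref{lem:core} and
\eqref{eq:cores} now give
\[
|R_{j-r}|\ge2^{m-2r-1}|Z|\ge2^{\eta m-2r-1}|R_j|\ge2^{Mr}|R_j| .
\]
So the conclusion holds with $t=r$, a contradiction.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:large}. Take $M=2/\eta$.
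For large $K$ we have $|R_{K-1}|\ge N$ by Lemma~\ref{lem:few}. Start at $j=K-1$,
and replace $j$ by the index $j-t$ of Lemma~\ref{lem:growth} for as long as
$|R_j|\le2^{(1-\eta)j}$. Every index reached in this way satisfies
\[
2^K\ge|R_j|\ge2^{M(K-1-j)}N,
\]
and so $j\ge K-1-\eta K/2\ge(1-\eta)K$. The procedure must therefore stop, and
the last index has the required properties.

\subsection{Waiting times}

We first prove Theorem~\ref{thm:main}. Given $a>1$ and a large $k$, take
$K=\lfloor ak\rfloor-1$, so that $T\le2^K+K\le2^{ak}$. Apply
Proposition~\ref{prop:large} with $\eta$ tending to $0$ slowly enough as
$k\to\infty$. We obtain $J<K$ with
\[
J=ak+o(k),\qquad\log|R_J|=J-o(k).
\]
Put $F_j=\{0,1\}^j\setminus R_j$ for $k\le j\le J$. These sets are stationary.
Consecutive ones form nested pairs, since $wb\in R_{j+1}$ implies $w\in R_j$.
Every word of length $k$ with $t_1(w)>2^{ak}$ lies in $F_k$. So
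Theorem~\ref{thm:main} follows from Theorem~\ref{thm:chain}.

It remains to deduce Theorem~\ref{thm:typical}. At most $2^{(1-\ep)k}$ words of
length $k$ have $t_1(w)<2^{(1-\ep)k}$. Together with Theorem~\ref{thm:main} for
$a=1+\ep$, this gives item (1).

For item (2), note that the words of length $k$ have at most $n$ occurrences in
$x_1\dots x_n$ altogether. So at most a proportion $n^{-\ep}$ of them violate
the upper bound. For the lower bound let $k'=\lfloor(1-\ep/2)\log n\rfloor$. By
Theorem~\ref{thm:main} with $a=(1-\ep/2)^{-1}$, at most a proportion $n^{-c'}$
of the words of length $k'$ are missing from $x_1\dots x_n$, for some
$c'=c'(\ep)>0$. Hence, for all but a proportion $2n^{-c'}$ of the words $w$ of
length $k$, at least half of the words of length $k'$ ending with $w$ occur in
$x_1\dots x_n$. Each such $w$ occurs at least
$2^{k'-k-1}\ge n^{1-\ep}2^{-k}$ times when $n$ is large, and the proof is
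complete.

\end{document}
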